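\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hn}{\PP^{2[n]}}
\DeclareMathOperator{\ch}{ch}
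\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SB}{SB}

\begin{document}

\title[The wall correspondence for $\Hn$]{A Short Proof of the Wall Correspondence for the Hilbert Scheme of Points on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence, found by Arcara, Bertram, Coskun and Huizenga, between Bridgeland walls and the stable base locus decomposition of the Hilbert scheme $\Hn$, and of the identification of the Bridgeland moduli spaces with the models of $\Hn$. The proof works for every $n$ and needs no induction over the walls. Its main step is to evaluate a semi-stable complex at two points of the plane. We also recover their projectivity theorem, their effective cones, and their lists of walls for $n\le 9$.
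\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\ge2$ and write $\Hn$ for the Hilbert scheme of length $n$ subschemes of the complex projective plane. Its N\'eron-Severi space is spanned by the class $H$ of schemes meeting a line and the class $B$ of non-reduced schemes. Arcara, Bertram, Coskun and Huizenga \cite{ABCH} compared the stable base locus decomposition of this space with the wall structure, for the Chern character $(1,0,-n)$, of a half-plane of Bridgeland stability conditions. Their main result has two parts.
\begin{enumerate}
\item The Bridgeland moduli spaces are projective moduli spaces of quiver representations. There are finitely many of them, the outermost one is $\Hn$, and they give the models of $\Hn$.
\smallskip
\item The Bridgeland wall with center $x$ corresponds to the stable base locus wall spanned by $H+\frac1{2y}B$, where
$$x=y-\frac32.$$
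A scheme enters the stable base locus exactly when its ideal sheaf is destabilized.
\end{enumerate}
They proved (2) for $n\le9$ and for the outer walls, by computing both sides, and suggested that it always holds. In this paper, we prove (1) and (2) for every $n$ and every wall (Corollary \ref{projective} and Theorem \ref{main}).
\medskip

These statements are known, and our contribution is the proof. Coskun and Huizenga \cite{CH} proved (2) for monomial schemes. The closest earlier work is that of Li and Zhao \cite{LZ1}, \cite{LZ2}, who established the correspondence of walls for all $n$. They prove an $\Ext^2$ vanishing, control the dimension of the exceptional locus at each wall in order to show that the moduli spaces stay irreducible, and then apply variation of G.I.T. to the successive wall-crossings. Related treatments appear in \cite{BMW} and \cite{Liu}. The use of quivers for Bridgeland moduli on $\PP^2$ goes back to Ohkawa \cite{Oh}, and projectivity has recently been obtained in much greater generality \cite{MY}, \cite{NTT}. Our argument has three steps.
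\medskip

First, we check that King's notion of semi-stability is unchanged by a tilt, provided that the weight has the correct sign on the objects being shifted (Lemma \ref{tilt}). This one lemma shows that stability is constant along a wall and also gives the quiver description. It replaces the stability of line bundles, the group action on the stability manifold and the four-region analysis of \cite[\S\S6--7]{ABCH}.
\medskip

Second, we show that the semi-stable objects which are not ideal sheaves have codimension at least two (Proposition \ref{key}). Such an object degenerates along a curve. Degenerating at two given points is four conditions. The pairs of points in the plane form a fourfold, and a curve contains a surface of pairs, so the codimension is at least $4-4+2$. This count is the main new ingredient. It applies to any one stability condition, on or off a wall, and it replaces the wall-by-wall analysis of \cite{LZ1}.
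\medskip

Third, by Hartogs' theorem, sections of line bundles on $\Hn$ extend to semi-invariant functions on the space of semi-stable complexes. The correspondence then follows from King's criterion and one explicit one-parameter subgroup. We never have to compare the moduli spaces on the two sides of a wall.
\medskip

It follows that a divisor is effective as soon as there is a single semi-stable complex on the corresponding semicircle, whether or not it is a sheaf. In Theorem \ref{effective}, we use this to recover the effective cones of \cite[Theorem 4.5]{ABCH} without Huizenga's interpolation theorem for Steiner bundles \cite{H1}. Apart from basic facts on Hilbert schemes and $t$-structures, the results we quote are the Bogomolov inequality and the theorems of Beilinson and King.
\medskip

The sections are arranged as follows. In \S\ref{s-prelim}, we state the quoted results. In \S\ref{s-quiver}, we pass to quivers. In \S\ref{s-walls}, we specialize to the class $(1,0,-n)$, and in \S\ref{s-key} we carry out the count with two points. In \S\ref{s-main}, we prove the correspondence. The last two sections are applications: \S\ref{s-effective} treats the effective cone and \S\ref{s-examples} lists the walls for $n\le9$.

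\section{Preliminaries on the Hilbert scheme and on stability}\label{s-prelim}

In this section, we fix notation and state the standard results that we use.

\begin{notation}
Put $v=(1,0,-n)$, and write $n=\frac{r(r+1)}2+e$ with $0\le e\le r$. For $x\in\QQ$, put
$$D_x=\left(-x-\frac32\right)H-\frac B2 .$$
If $y=x+\frac32<0$, this is a positive multiple of $H+\frac1{2y}B$. The stable base locus of a $\QQ$-divisor $D$ is denoted by $\SB(D)$, and $D$ is called effective if a positive multiple has a non-zero section.
\end{notation}

The variety $\Hn$ is smooth, irreducible and projective of dimension $2n$. Its Picard group is freely generated by $H$ and $B/2$, and $B$ is the irreducible exceptional divisor of the Hilbert-Chow morphism \cite{F1}, \cite{F2}. It is the fine moduli space of torsion-free sheaves of Chern character $v$ \cite{HL}. A vector bundle $T$ on $\PP^2$ gives a bundle $T^{[n]}$ on $\Hn$ with fibers $H^0(T|_Z)$, and by \cite{EGL}
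\begin{equation}\label{taut}
c_1(T^{[n]})=c_1(T)H-\rk(T)\frac B2 .
\end{equation}

For $s\in\RR$, let $\cQ_s$ consist of the sheaves on $\PP^2$ whose Harder-Narasimhan slopes are all $>s$, with torsion of slope $+\infty$. Let $\cF_s$ consist of those whose slopes are all $\le s$. The extension closure $\cA_s=\langle\cF_s[1],\cQ_s\rangle$ is the heart of a bounded $t$-structure on $D^b(\PP^2)$; we will simply say \emph{heart}. For $t>0$, set
$$c_s=\ch_1-s\ch_0,\qquad d_{s,t}=\ch_2-s\ch_1+\frac{s^2-t^2}2\ch_0 .$$
The Bogomolov inequality says that $2\ch_0\ch_2\le\ch_1^2$ for Mumford semi-stable sheaves. It implies (see \cite{AB}) that
\begin{equation}\label{positive}
\text{for $0\ne E\in\cA_s$, either $c_s(E)>0$, or $c_s(E)=0$ and $d_{s,t}(E)>0$.}
\end{equation}
Bridgeland (semi-)stability at $(s,t)$ is (semi-)stability in $\cA_s$ for the slope $d_{s,t}/(tc_s)$.

\begin{definition}
Let $\theta:K(\PP^2)\to\RR$ be additive. An object $E$ of a heart is \emph{$\theta$-semi-stable} if $\theta(E)=0$ and $\theta(F)\le0$ for all subobjects $F\subset E$. These objects form an abelian subcategory, closed under extensions, whose simple objects are called \emph{$\theta$-stable}.
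\end{definition}

For $m\in\ZZ$, let $\cL_m$ be the abelian category of \emph{linear complexes}
$$V_{-1}\otimes\OO(m-1)\stackrel{\alpha}{\longrightarrow}V_0\otimes\OO(m)\stackrel{\beta}{\longrightarrow}V_1\otimes\OO(m+1)$$
in degrees $-1,0,1$. These are the representations of the Beilinson quiver with its relations. Subobjects are given by graded subspaces of $V=\bigoplus V_i$, and the simple objects are the $\OO(m+i)[-i]$. The class of a complex in $K(\PP^2)$ depends only on $V$, so we may write $\theta(V)$ and $\ch_0(V)$. Put
$$T_{-1}=\OO(-m-2),\qquad T_0=\Omega_{\PP^2}(-m),\qquad T_1=\OO(-m-1).$$

\begin{theorem}[Beilinson \cite{Be}; see also \cite{Bo}, \cite{Oh}]\label{beilinson}
The category $\cL_m$ is a heart in $D^b(\PP^2)$. An object $E$ belongs to it if and only if $H^j(E\otimes T_i)=0$ for all $i$ and all $j\neq1$, and then $V_i=H^1(E\otimes T_i)$. The same description holds in families, where the $V_i$ become vector bundles on the base.
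\end{theorem}

By Riemann-Roch, the dimension vector of the class $v$ is
\begin{equation}\label{dims}
\left(n-\frac{m(m+1)}2,\ \ 2n+1-m^2,\ \ n-\frac{m(m-1)}2\right).
\end{equation}

Fix $V$. Let $R$ be the affine scheme of linear complexes on $V$, with its action of $G=\prod\GL(V_i)$. Suppose that $\theta$ is rational and $\theta(V)=0$, and put $w_i=\theta(\OO(m+i)[-i])$. If the $kw_i$ are integers, a function $f$ has \emph{weight $k\theta$} when
$$f(g\cdot C)=\prod_i\det(g_i)^{-kw_i}\,f(C)\qquad(g\in G).$$

\begin{theorem}[King \cite{K}]\label{king}
A complex $C\in R$ is $\theta$-semi-stable if and only if $f(C)\ne0$ for some regular function $f$ on $R$ of weight $k\theta$ with $k>0$. The $\Proj$ of the graded ring of functions of weights $k\theta$, $k\ge0$, is a projective good quotient of the semi-stable locus, and is a geometric quotient on the stable locus. It is the coarse moduli space of semi-stable complexes up to S-equivalence.
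\end{theorem}

Only the signs of $\theta$ on finitely many dimension vectors affect stability. Hence a real $\theta$ may be replaced by a rational one when forming the moduli space.

\section{The quiver description}\label{s-quiver}

In this section, we identify Bridgeland semi-stable objects with semi-stable linear complexes.

Suppose that $\cA$ and $\cB$ are hearts with $\cB\subset\langle\cA[1],\cA\rangle$, and put $\cN=\cA[1]\cap\cB$. Then $\cB$ is a tilt of $\cA$ \cite[\S1.1]{P}. That is, objects $E\in\cA$ and $E'\in\cB$ fit in exact sequences
\begin{equation}\label{torsion}
0\to A\to E\to N[-1]\to0,\qquad 0\to N'\to E'\to A'\to0
\end{equation}
in $\cA$ and $\cB$, respectively, with $A,A'\in\cA\cap\cB$ and $N,N'\in\cN$. In particular, $\cA\subset\langle\cB,\cB[-1]\rangle$. For tilts defined by the phases of a central charge, the next lemma is familiar (see \cite[\S2]{M}). The form below requires only a sign check.

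\begin{lemma}\label{tilt}
If $\theta>0$ on the non-zero objects of $\cN$, then $\cA$ and $\cB$ have the same $\theta$-semi-stable objects.
\end{lemma}

\begin{proof}
Let $E$ be semi-stable in $\cA$. Its quotient $N[-1]$ in (\ref{torsion}) has $\theta\ge0$, so $N=0$ and $E\in\cB$. Let $0\to F\to E\to Q\to0$ be exact in $\cB$. Taking cohomology with respect to $\cA$ shows that $F\in\cA$, and that the kernel of $F\to E$ in $\cA$ is $H^{-1}_{\cA}(Q)\in\cN[-1]$. The kernel and the image both have $\theta\le0$, so $\theta(F)\le0$.

Let $E$ be semi-stable in $\cB$. Its subobject $N'$ in (\ref{torsion}) has $\theta\le0$, so $N'=0$ and $E\in\cA$. If $F\subset E$ in $\cA$, then $H^0_{\cB}(F)\subset E$ in $\cB$ and $H^1_{\cB}(F)\in\cN$. Thus $\theta(F)=\theta(H^0_{\cB}(F))-\theta(H^1_{\cB}(F))\le0$.
\end{proof}

Short exact sequences in a heart are just exact triangles, so stability and S-equivalence also agree in $\cA$ and $\cB$.

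Let $W$ be a semicircle in the $(s,t)$-plane with center $x$ and endpoints $a<b$ on the $s$-axis. Define
$$\theta_W=\ch_2-x\ch_1+\frac{ab}2\ch_0,\qquad\text{so that}\qquad\theta_W(\OO(k))=\frac{(k-a)(k-b)}2 .$$
The equation $s^2+t^2-2sx+ab=0$ of $W$ gives
\begin{equation}\label{onW}
\theta_W=d_{s,t}+(s-x)c_s\qquad\text{for all }(s,t)\in W .
\end{equation}

\begin{proposition}\label{quiver}
The $\theta_W$-semi-stable objects of $\cA_s$ are the same for all $s\in(a,b)$. Let $m$ be an integer at distance less than $1$ from $a$ or from $b$. Then they are also the $\theta_W$-semi-stable objects of $\cL_m$ if $m\ge x$, and of $\cL_m[1]$ if $m\le x$.
\end{proposition}

\begin{proof}
For $a<s<s'<b$, we have $\cA_{s'}\subset\langle\cA_s[1],\cA_s\rangle$, with $\cN=(\cQ_s\cap\cF_{s'})[1]$. A Mumford semi-stable sheaf $F$ of slope $\mu\in(s,s']$ satisfies $\theta_W(F)\le\frac12\ch_0(F)(\mu-a)(\mu-b)<0$ by the Bogomolov inequality. So Lemma \ref{tilt} applies.

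Next, choose $(s,t)\in W$ at distance $\rho<1$ from $(m,0)$, and let $W'$ be the semicircle with center $m$ and radius $\rho$. On the simple objects of $\cL_m[1]$, the function $\theta_{W'}$ takes the values $\frac{1-\rho^2}2,\frac{\rho^2}2,\frac{1-\rho^2}2$. Hence it is positive on all non-zero objects of $\cL_m[1]$. Since $|s-m|<1$, each of these simple objects lies in $\cA_s$ or $\cA_s[1]$. Therefore $\cL_m[1]\subset\langle\cA_s[1],\cA_s\rangle$ and $\cA_s\subset\langle\cL_m[1],\cL_m\rangle$. By (\ref{onW}),
$$\theta_W=\theta_{W'}+(m-x)c_s .$$
If $m\ge x$, this is positive on the non-zero objects of $\cL_m[1]\cap\cA_s$, and we apply Lemma \ref{tilt} to the pair $(\cL_m,\cA_s)$. If $m\le x$, it is positive on those of $\cA_s[1]\cap\cL_m[1]$, and we apply the lemma to $(\cA_s,\cL_m[1])$.
\end{proof}

\begin{corollary}\label{projective}
For every Chern character $\xi$ and every $(s,t)$, the Bridgeland semi-stable objects of class $\xi$ have a projective coarse moduli space, which is a G.I.T. quotient of a space of quiver representations. If $\ch_0(\xi)\neq0$, only finitely many sets of semi-stable objects occur as $(s,t)$ varies.
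\end{corollary}

\begin{proof}
Suppose $c_s(\xi)>0$. By (\ref{onW}), exactly one semicircle $W$ through $(s,t)$ has $\theta_W(\xi)=0$. By (\ref{positive}) and (\ref{onW}), Bridgeland (semi-)stability for the class $\xi$ is $\theta_W$-(semi-)stability in $\cA_s$. Now apply Proposition \ref{quiver} and Theorem \ref{king}.

If $c_s(\xi)=0$, it is instead $(-c_s)$-(semi-)stability. This does not depend on $t$, so we may assume that $(s,t)$ lies on a semicircle $W'$ as in the last proof. A non-zero $F\in\cA_s\cap\cL_m$ has $\theta_{W'}(F)<0$, hence $c_s(F)>0$ by (\ref{positive}) and (\ref{onW}). Thus Lemma \ref{tilt} applies to $(\cA_s,\cL_m[1])$ with $\theta=-c_s$.

Finally, let $\mu=\ch_1(\xi)/\ch_0(\xi)$. The equation $\theta_W(\xi)=0$ fixes the product $(\mu-a)(\mu-b)$, so one endpoint of $W$ stays in a bounded interval. Hence finitely many $m$ suffice, and for each of them there are finitely many patterns of signs on the dimension vectors of subcomplexes.
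\end{proof}

\section{Potential walls for the Hilbert scheme}\label{s-walls}

From now on we consider the class $v$ in the quadrant $s<0$. The condition $\theta_W(v)=0$ reads $ab=2n$. The quadrant is therefore filled by nested semicircles $W_x$, with centers $x<-\sqrt{2n}$ and endpoints $a<-\sqrt{2n}<b<0$. They shrink as $x$ increases. For any real $x$, put
$$\theta_x=\ch_2-x\ch_1+n\ch_0 .$$
For $x<-\sqrt{2n}$ this is $\theta_{W_x}$, and we call the objects of Proposition \ref{quiver} \emph{$x$-semi-stable}. Those of class $v$ are the Bridgeland semi-stable objects at any point of $W_x$. Let $M_x$ be their moduli space.

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(a)] If $x<-n-\frac12$, then $\cI_Z$ is $x$-stable for every $Z\in\Hn$.
\item[(b)] If $M_x\ne\emptyset$, then $b\ge-r$. If in addition $e\ge1$, then $a\le-r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $a<-1<b$, so we may work in $\cA_{-1}$. A non-zero subobject of $\cI_Z$ is a sheaf of positive rank, so it has $c_{-1}\ge1=c_{-1}(\cI_Z)$. The quotient then has $c_{-1}=0$, and so has $\theta_x>0$ unless it is zero.

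(b) Let $E$ be $x$-semi-stable of class $v$, and suppose that $b<-r$ or $a>-r-2$. Since $r<\sqrt{2n}<r+2$, Proposition \ref{quiver} applies with $m=-r-1$. The first and last entries of (\ref{dims}) are $e$ and $e-r-1<0$. So $E$ must be semi-stable in $\cL_m[1]$, and $e=0$. Moreover $V_1\neq0$, so $\OO(-r)$ is a subobject of $E$. Thus $(-r-a)(-r-b)\le0$, which gives $b\ge-r$. Both assertions follow.
\end{proof}

\begin{notation}
Call $x$ \emph{admissible} if $b\ge-r$, that is, if $x\le-\frac r2-\frac nr$. For admissible $x$, we take $m=\lceil b\rceil\in[-r,0]$ and $V$ of dimension (\ref{dims}), and we let $R_x\subset R$ be the open set of $\theta_x$-semi-stable complexes. Then $M_x$ is the quotient of $R_x$.

For admissible $x$, we have $b-a\ge1+\frac{2e}r$ and $\dim V_1\ge e$, with equality in either case only if $b=-r$. So $b-a>1$ and $V_1\neq0$, except when $e=0$ and $(a,b)=(-r-1,-r)$. We call this the \emph{triangular case}. There $(w_{-1},w_0,w_1)=(0,0,-1)$.
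\end{notation}

The idea of comparing a wall with its translate, used in the next proof, is due to Li and Zhao \cite{LZ1}.

\begin{lemma}\label{vanishing}
Let $x$ be admissible and let $F,F'\in\cL_m$ be $x$-semi-stable, of any class. If $J$ is $\OO$ or the ideal sheaf of two distinct points, then $\Ext^2(F,F'\otimes J)=0$.
\end{lemma}

\begin{proof}
We first show that $\Hom(F',F(-1))=0$. The object $F(-1)$ is semi-stable along the translate $W'$ of $W_x$ with center $x-1$. If $b-a>1$, the two semicircles meet at a point $(s,t)$, and $\theta_{W'}=\theta_x+c_s$ by (\ref{onW}). The image $I\in\cA_s$ of a map $F'\to F(-1)$ satisfies $\theta_x(I)\ge0\ge\theta_x(I)+c_s(I)$. Hence $c_s(I)=d_{s,t}(I)=0$, and $I=0$. In the triangular case, $F$ and $F'$ have no term in degree $1$. The terms of $\cH om^\bullet(F',F(-1))$ are then sums of $\OO(-2)$, $\OO(-1)$ and $\OO$ in degrees $-1$, $0$ and $1$, so again $\HH^0=0$.

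By Serre duality, the groups
$$\Ext^2(F,F'(-2)),\qquad\Ext^3(F,F'(-3)),\qquad\Ext^4(F,F'(-4))$$
are dual to $\Hom(F',F(-1))$, $\Ext^{-1}(F',F)$ and $\Ext^{-2}(F',F(1))$. We have just seen that the first vanishes. The second vanishes because $F$ and $F'$ lie in one heart, and the third because their cohomology sheaves lie in degrees $-1$ and $0$. Since $J$ is $2$-regular, it has a linear resolution
$$0\to\OO(-4)^{\oplus k_2}\to\OO(-3)^{\oplus k_1}\to\OO(-2)^{\oplus k_0}\to J\to0,$$
and the lemma follows.
\end{proof}

\section{Most semi-stable objects are ideal sheaves}\label{s-key}

In this section, we carry out the main step. The essential case of the proposition is $V'=V$, where $S=R_x$. Other choices of $V'$ serve only to show that every wall destabilizes an ideal sheaf. Using an $\Ext^2$ vanishing to make a restriction map submersive is a classical device for sheaves on $\PP^2$ \cite{HiL}, \cite{LP}. We apply it to a complex and a pair of points.

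\begin{proposition}\label{key}
Let $x$ be admissible, and let $V'\subset V$ be a graded subspace with $\theta_x(V')=0$ and $\ch_0(V')\ge1$. Let $S\subset R_x$ be the subscheme of complexes that preserve $V'$. Then $S$ is smooth. The complexes that are not quasi-isomorphic to ideal sheaves form a closed subset of codimension at least $2$ in every component of $S$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} Let $C\in S$, and let $C'$ be the subcomplex on $V'$. Both $C'$ and $C/C'$ are $x$-semi-stable. Let $K\subset\cH om^\bullet(C,C)$ be the complex of vector bundles consisting of the maps that preserve $C'$. It is an iterated extension of complexes $\cH om^\bullet(F,F')$ with $F,F'\in\{C',C/C'\}$. By Lemma \ref{vanishing}, for any two distinct points $p,q\in\PP^2$,
\begin{equation}\label{H2}
\HH^2(K)=0\qquad\text{and}\qquad\HH^2(K\otimes\cI_{\{p,q\}})=0 .
\end{equation}
The term $K^j$ is a sum of copies of $\OO(j)$, and is zero unless $|j|\le2$. These bundles have no higher cohomology, so the complex of global sections $\Gamma(K)$ computes $\HH^*(K)$. Now $S$ is open in the zero scheme of the map $\Gamma(K^1)\to\Gamma(K^2)$, $\delta\mapsto\delta\circ\delta$. The derivative of this map at $C$ is the differential of $\Gamma(K)$, which is onto by (\ref{H2}). So $S$ is smooth at $C$, and its tangent space consists of the $1$-cocycles of $\Gamma(K)$.
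\smallskip

\emph{One point.} Let $Y$ be the variety of complexes of vector spaces
$$V_{-1}\stackrel{\alpha}{\longrightarrow}V_0\stackrel{\beta}{\longrightarrow}V_1$$
that preserve $V'$ and satisfy $\beta(V_0)=V_1$ and $\beta(V'_0)=V'_1$. It is a vector bundle over an open subset of a linear space of maps $\beta$, so it is smooth. Let $Y'\subset Y$ be the locus where $\alpha$ is not injective. We claim that $Y'$ has codimension at least $2$.

Fix $\beta$, and put $h=\dim V_{-1}$ and $h'=\dim V'_{-1}$. Then $\ker\beta$ has dimension $h+1$, and $V'_0\cap\ker\beta$ has dimension $h'+\ch_0(V')$. Killing a given line in $V'_{-1}$ imposes at least $h'+1$ conditions on $\alpha$, and these lines depend on $h'-1$ parameters. Killing any other line imposes $h+1$ conditions, and those lines depend on $h-1$ parameters. This proves the claim.

For $C\in S$, the complexes $C$ and $C'$ lie in $\cA_s$ for $a<s<b$, so they have no cohomology in degree $1$. Hence the fiber $C(p)$ is a point of $Y$, once we trivialize $\OO(1)$ at $p$. Put
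$$\Sigma(C)=\{p\in\PP^2\mid C(p)\in Y'\}.$$

\emph{Two points.} Let $G'\subset G$ be the stabilizer of $V'$. For $p\ne q$, consider
$$\varepsilon:G'\times G'\times S\to Y\times Y,\qquad(g_1,g_2,C)\mapsto(g_1\cdot C(p),\,g_2\cdot C(q)).$$
Tangent vectors to $Y\times Y$ at $(C(p),C(q))$ are $1$-cocycles of $K|_p\oplus K|_q$. The group directions give all the coboundaries. The directions along $S$ give all the cohomology classes, because $\HH^1(K)\to H^1(K|_p)\oplus H^1(K|_q)$ is onto by (\ref{H2}). So $\varepsilon$ is a submersion at $(1,1,C)$, and everywhere by equivariance. Since $Y'$ is $G'$-invariant, the condition $p,q\in\Sigma(C)$ has codimension at least $4$ in every component $S_0$ of $S$.

Letting $p$ and $q$ vary, we find that
$$\dim\{(C,p,q)\mid C\in S_0,\ p,q\in\Sigma(C),\ p\ne q\}\le\dim S_0 .$$
The complexes with $\Sigma(C)$ infinite form a closed subset of $S_0$, over which the fibers of this incidence variety have dimension at least $2$. That subset therefore has codimension at least $2$.

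If $\Sigma(C)$ is finite, then $\alpha:V_{-1}\otimes\OO(m-1)\to\ker\beta$ is an injective map of locally free sheaves. Its cokernel has projective dimension at most $1$ and is locally free away from a finite set, so it is torsion-free. Having class $v$, it is an ideal sheaf. Conversely, if $C\cong\cI_Z$, then $\Sigma(C)$ is contained in the support of $Z$.
\end{proof}

\section{The stable base locus decomposition of $\Hn$}\label{s-main}

In this section, we compare sections on $\Hn$ with functions on $R$, and deduce the main theorem. Write $R_x^\circ\subset R_x$ for the open set of ideal sheaves. Their flat family defines a morphism $R_x^\circ\to\Hn$.

\begin{lemma}\label{sections}
Let $x_0$ be admissible, let $x\in\QQ$, and let $k>0$ be such that $k\theta_x$ is integral.
\begin{enumerate}
\item[(a)] A section of $kD_x$ determines a regular function of weight $k\theta_x$ on $R_{x_0}$. The function vanishes at a complex $C\cong\cI_Z$ if and only if the section vanishes at $Z$.
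\item[(b)] If $x=x_0$, the restriction to $R_{x_0}$ of every regular function of weight $k\theta_x$ on $R$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m$ and $V$ as for $x_0$, and let the $w_i$ be those of $\theta_x$. Consider the line bundle $\Lambda=\bigotimes_i\det(T_i^{[n]})^{-kw_i}$. If $\gamma(j)=\frac{j^2}2-xj+n$, then $w_i=(-1)^i\gamma(m+i)$, and
\begin{align*}
-\sum w_i\rk(T_i)&=\gamma(m-1)-2\gamma(m)+\gamma(m+1)=1,\\
-\sum w_ic_1(T_i)&=-m-\frac32+\frac{\gamma(m+1)-\gamma(m-1)}2=-x-\frac32 .
\end{align*}
So $\Lambda$ has class $kD_x$ by (\ref{taut}).

Let $U\subset\Hn$ be the open set where $H^0(\cI_Z\otimes T_1)=0$. Each $T_i$ embeds in a sum of copies of $T_1$, and $H^2(T_i)=0$ since $m\le0$. By Theorem \ref{beilinson}, $U$ is the set where $\cI_Z\in\cL_m$. Over $U$, the universal ideal sheaf is a linear complex on vector bundles $\cV_i$, which fit in exact sequences
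$$0\to H^0(T_i)\otimes\OO_U\to T_i^{[n]}|_U\to\cV_i\to H^1(T_i)\otimes\OO_U\to0 .$$
Thus $\Lambda|_U=\bigotimes_i\det(\cV_i)^{-kw_i}$.

(a) An isomorphism $C\cong\cI_Z$ identifies $V_i$ with the fiber of $\cV_i$ at $Z$, and so trivializes $\Lambda$ at $Z$. The isomorphism is unique up to a scalar, which does not affect the trivialization because $\theta_x(V)=0$. A section of $\Lambda$ therefore pulls back to a regular function of weight $k\theta_x$ on $R_{x_0}^\circ$. By Proposition \ref{key} and Hartogs' theorem, this function extends to $R_{x_0}$.

(b) Evaluating the function on the universal complex, in local frames of the $\cV_i$, gives a section of $\Lambda|_U$. We must extend it to $\Hn$. Put $h=h^0(T_1)=n-\dim V_1$.

Suppose $h<n$. The reduced schemes outside $U$ lie on curves of degree $-m-1$, so they depend on at most $(h-1)+n\le2n-2$ parameters. The irreducible divisor $B$ meets $U$, since $n-1$ general points lie on no such curve. So the complement of $U$ has codimension at least $2$, and the section extends.

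If $h=n$, we are in the triangular case. The function is then $G$-invariant, hence constant. The section is a multiple of the $k$-th power of the determinant of $H^0(T_1)\otimes\OO\to T_1^{[n]}$, which is defined on all of $\Hn$.
\end{proof}

Call $W_x$ a \emph{Bridgeland wall} if some object of class $v$ is $x$-semi-stable but not $x$-stable.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For each $Z\in\Hn$, there is a rational number $x_Z$ such that $\cI_Z$ is $x$-semi-stable if and only if $x\le x_Z$. For every $x\in\QQ$,
$$\SB(D_x)=\{Z\mid x_Z<x\}.$$
\item[(b)] The Bridgeland walls are exactly the semicircles $W_{x_Z}$, and they are finite in number. Consequently, $x=y-\frac32$ is a bijection between the Bridgeland walls $W_x$ and the walls $H+\frac1{2y}B$, $y<0$, of the stable base locus decomposition.
\item[(c)] For rational $x<-\sqrt{2n}$, the space $M_x$ is non-empty if and only if $D_x$ is effective, and then
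$$M_x\cong\Proj\bigoplus_{k\ge0}H^0(\Hn,kD_x),$$
the sum being over those $k$ for which $kD_x$ is integral. For $x<-n-\frac12$, the map $Z\mapsto\cI_Z$ is an isomorphism $\Hn\cong M_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x_0$ is admissible, Proposition \ref{quiver} applies with the same $m$ to all $x$ near $x_0$. So near $x_0$, (semi-)stability is governed by the signs of finitely many functions $x\mapsto\theta_x(F)$, which are affine with rational coefficients. In particular, it can change only at a Bridgeland wall, and only at a rational value of $x$.
\smallskip

(a) If $x$ is rational and $\cI_Z$ is $x$-semi-stable, then $Z\notin\SB(D_x)$ by Theorem \ref{king} and Lemma \ref{sections}(b).

Let $x_Z$ be the supremum of those $x$ such that $\cI_Z$ is $x'$-semi-stable for all $x'\le x$. By Lemma \ref{bounds}, it exists and is admissible. By the first paragraph, $x_Z$ is rational, $\cI_Z$ is represented by some $C\in R_{x_Z}$, and $C$ has a subcomplex $F$ with
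\begin{equation}\label{destab}
\theta_{x_Z}(F)=0,\qquad\theta_x(F)>0\ \text{ for all }x>x_Z .
\end{equation}
Let $\lambda(\tau)\in G$ act by $\tau$ on the graded subspace underlying $F$, and trivially on a complement. As $\tau\to0$, the complex $\lambda(\tau)\cdot C$ tends to $F\oplus C/F$, which also lies in $R_{x_Z}$. Now let $x>x_Z$ be rational. By Lemma \ref{sections}(a), any section of $kD_x$ gives a regular function $f$ on $R_{x_Z}$ with
$$f(\lambda(\tau)\cdot C)=\tau^{-k\theta_x(F)}f(C).$$
The left side stays bounded as $\tau\to0$, so $f(C)=0$. Hence $Z\in\SB(D_x)$.

It follows that $\cI_Z$ is not $x$-semi-stable for any rational $x>x_Z$. By the first paragraph, the same holds for irrational $x>x_Z$.
\smallskip

(b) Each $W_{x_Z}$ is a Bridgeland wall by (\ref{destab}). Conversely, let $W_x$ be a Bridgeland wall. Then $R_x$ contains a direct sum $F\oplus Q$ of non-zero $x$-semi-stable complexes. Their ranks add up to $1$, so we may assume that $\ch_0(F)\ge1$. For $s\in(a,b)$, we have $c_s(Q)>0$ by (\ref{positive}) and (\ref{onW}). Hence
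$$\ch_1(F)=-\ch_1(Q)<-s\ch_0(Q)\le0,$$
and so $\theta_{x'}(F)>0$ for $x'>x$. Apply Proposition \ref{key} to the subspace $V'$ underlying $F$. The scheme $S$ is non-empty, so it contains an ideal sheaf $\cI_Z$. This sheaf is $x$-semi-stable, and its subcomplex on $V'$ destabilizes it for $x'$ slightly larger than $x$. Thus $x=x_Z$.

There are finitely many $x_Z$ by Corollary \ref{projective}. By (a), they are precisely the values of $x$ at which $\SB(D_x)$ changes.
\smallskip

(c) By Proposition \ref{key}, $R_x$ is non-empty if and only if it contains an ideal sheaf. By (a), this means that $\SB(D_x)\ne\Hn$. Assume this, and let $k$ be large and divisible. The regular functions of weight $k\theta_x$ on $R_x$ are the sections of the ample bundle $\OO(k)$ on the quotient $M_x$, and all of them come from functions on $R$. Lemma \ref{sections} therefore gives surjections
$$H^0(\Hn,kD_x)\to H^0(M_x,\OO(k)),$$
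compatible with products. A section in the kernel vanishes on the dense open complement of $\SB(D_x)$, so it is zero. Taking $\Proj$ gives the isomorphism.

If $x<-n-\frac12$, all ideal sheaves are stable by Lemma \ref{bounds}(a). Then $R_x^\circ/G$ is a dense open subset of $M_x$, and the classifying maps identify it with $\Hn$. Since $\Hn$ is projective, this subset is all of $M_x$.
\end{proof}

\begin{remark}
By (b), every wall destabilizes an ideal sheaf, so the walls set aside in \cite[Remark 9.1]{ABCH} do not occur. The rest of the effective cone lies between $H$ and $B$, and is described by the Hilbert-Chow morphism. We have not used the fact that $\Hn$ is a Mori dream space, and we have nothing to add to its short proof in \cite[Theorem 2.5]{ABCH}.
\end{remark}

\section{The effective cone of $\Hn$}\label{s-effective}

In this section, we find the innermost wall for the values of $n$ treated in \cite[Theorem 4.5]{ABCH}. The role of Kronecker modules at this wall is known from \cite{H2} and \cite{CHW}, where the effective cone is found for all $n$. Let $\phi$ be the golden ratio, and let
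$$\Phi=\{z\mid z>\phi^{-1}\}\cup\left\{\tfrac01,\tfrac12,\tfrac35,\tfrac8{13},\dots\right\},$$
where the fractions are the ratios of consecutive Fibonacci numbers below $\phi^{-1}$. The next lemma is a classical fact about Kronecker modules (see \cite{D}). We include a proof.

\begin{lemma}\label{kronecker}
Let $u\ge0$ and $w>0$ be integers with $u/w\in\Phi$. Let $P$ and $Q$ be vector spaces whose dimensions $p$ and $q$ are $u$ and $u+w$, in either order. Then there is a linear map $P\to Q\otimes\CC^3$ such that $q\dim P'\le p\dim Q'$ whenever a subspace $P'$ is mapped into $Q'\otimes\CC^3$.
\end{lemma}

\begin{proof}
The required property is a semi-stability condition, so it passes to direct sums of copies of one map. We may thus assume that $u$ and $w$ are coprime. The case $u=0$ is trivial, so let $u>0$. The number $p^2+q^2-3pq=w^2-uw-u^2$ is negative if $u/w>\phi^{-1}$, and equals $1$ for the Fibonacci ratios.

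Suppose that every map fails. Then the general map fails for subspaces of some fixed dimensions $p',q'$ with $\delta=qp'-pq'\ge1$. Put $p''=p-p'$ and $q''=q-q'$. Since also $\delta=pq''-qp''$, both $p'$ and $q''$ are positive. The pairs $(P',Q')$ depend on $p'p''+q'q''$ parameters, and each imposes $3p'q''$ conditions on the map. Hence $3p'q''\le p'p''+q'q''$, and
$$3\le\frac{p''}{q''}+\frac{q'}{p'}=\frac pq+\frac qp-\frac\delta{qq''}-\frac\delta{pp'}\le3+\frac1{pq}-\frac1{q^2}-\frac1{p^2}<3,$$
a contradiction.
\end{proof}

\begin{theorem}\label{effective}
Let $n=\frac{r(r+1)}2+e$ with $0\le e\le r$.
\begin{enumerate}
\item If $\frac er\in\Phi$, the effective cone of $\Hn$ is the closed cone spanned by $B$ and $H-\frac r{2(r^2-r+e)}B$.
\item If $1-\frac{e+1}{r+2}\in\Phi$ and $e\ge1$, it is the closed cone spanned by $B$ and $H-\frac{r+2}{2(r^2+r+e-1)}B$.
\end{enumerate}
\end{theorem}

\begin{proof}
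The exceptional divisor $B$ spans one edge. The other ray in the statement is spanned by $D_x$, where $W_x$ has $b=-r$ in case (1) and $a=-r-2$ in case (2). By Lemma \ref{bounds}(b) and Theorem \ref{main}(a), no $D_{x'}$ with $x'>x$ is effective. By Theorem \ref{main}(c), it remains to exhibit one $x$-semi-stable complex of class $v$. We identify $\CC^3$ with $H^0(\Omega_{\PP^2}(2))$.
\smallskip

(1) We work in $\cL_m$ with $m=-r$. Put $p=r+e$ and $q=e$. The dimension vector is $(p,\,3q+(r+1-e),\,q)$, and a subobject on $V'$ has
$$\theta_x=\frac{q\dim V'_{-1}-p\dim V'_1}r .$$
Lemma \ref{kronecker} gives a map $P\otimes\OO(m-1)\to Q\otimes\Omega_{\PP^2}(m+1)$. Splicing it with the Euler sequence gives a linear complex
$$P\otimes\OO(m-1)\to Q\otimes\OO(m)^{\oplus3}\to Q\otimes\OO(m+1).$$
Add $r+1-e$ copies of $\OO(m)$ to the middle term, with zero differentials. Consider a subcomplex with outer terms $P'$ and $Q'$. Its middle term projects into $Q'\otimes\OO(m)^{\oplus3}$, so $P'$ is mapped into $Q'\otimes\CC^3$. Hence $\theta_x\le0$.
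\smallskip

(2) We work in $\cL_m[1]$ with $m=-r-2$. Put $p=r+1-e$ and $q=p+r+2$, so that $\frac p{r+2}\in\Phi$. The dimension vector is the negative of (\ref{dims}), namely $(p,\,3p+e,\,q)$, and a subobject on $V'$ has
$$\theta_x=\frac{q\dim V'_{-1}-p\dim V'_1}{r+2}.$$
Lemma \ref{kronecker} gives a map $P\otimes T_{\PP^2}(m-1)\to Q\otimes\OO(m+1)$, and hence a linear complex
$$P\otimes\OO(m-1)\to P\otimes\OO(m)^{\oplus3}\to Q\otimes\OO(m+1).$$
Add $e$ copies of $\OO(m)$ to the middle term. A subcomplex with outer terms $P'$ and $Q'$ contains $P'\otimes\OO(m)^{\oplus3}$, so $P'$ is mapped into $Q'\otimes\CC^3$. Again $\theta_x\le0$.
\end{proof}

\section{Explicit examples}\label{s-examples}

In this section, we recover the walls and stable base loci of \cite[\S10]{ABCH}. By Theorem \ref{main}, only the Bridgeland side has to be computed. We bound the rank of a destabilizing object by the method of \cite[\S9]{ABCH}.

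Write $\mu=-x-\frac32$, so that $D_x=\mu H-\frac B2$, and put $\mu_Z=-x_Z-\frac32$. Thus $Z\in\SB(\mu H-\frac B2)$ if and only if $\mu<\mu_Z$. Theorem \ref{effective} covers every $n\le9$. It gives the smallest value $\mu_n$ of $\mu_Z$ and the endpoints $a_n,b_n$ of the innermost wall.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccl}
\toprule
$n$ & $(a_n,b_n)$ & $\mu_n$ & Values of $\mu$ at the other walls\\
\midrule
$2$ & $(-4,-1)$ & $1$ & none\\
$3$ & $(-3,-2)$ & $1$ & $2$\\
$4$ & $(-4,-2)$ & $\frac32$ & $2,3$\\
$5$ & $(-5,-2)$ & $2$ & $3,4$\\
$6$ & $(-4,-3)$ & $2$ & $\frac52,3,4,5$\\
$7$ & $(-5,-\frac{14}5)$ & $\frac{12}5$ & $\frac52,3,4,5,6$\\
$8$ & $(-\frac{16}3,-3)$ & $\frac83$ & $3,\frac72,4,5,6,7$\\
$9$ & $(-6,-3)$ & $3$ & $\frac72,4,5,6,7,8$\\
\bottomrule
\end{tabular}
\end{center}

The last column follows from the next proposition. Each value is attained by placing some of the points on a line or a smooth conic and choosing the others generally.

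\begin{proposition}
Let $n\le9$, and let $l_k$ be the largest length of the intersection of $Z$ with a curve of degree $k$. Then
$$\mu_Z=\max\left\{\mu_n,\ l_1-1,\ \frac{l_2-1}2\right\}.$$
\end{proposition}

\begin{proof}
Let $a<b$ be the endpoints of $W_{x_Z}$. A curve of degree $k\in\{1,2\}$ meeting $Z$ in length $l$ gives a subsheaf $\cI_{Z'}(-k)\subset\cI_Z$, where the residual scheme $Z'$ has length $n-l$. We compute
\begin{equation}\label{rankone}
\theta_{x_Z}(\cI_{Z'}(-k))=l-1-k\mu_Z .
\end{equation}
Since $a\le a_n<-2$, this subsheaf is a subobject in $\cA_s$ for $s$ slightly larger than $a$. Hence $\mu_Z$ is at least the stated maximum.

Suppose $\mu_Z>\mu_n$, so that $a<a_n$ and $b>b_n$. Take $F$ as in (\ref{destab}), and note that $\ch_1(F)<0$. It is a subobject of $\cI_Z$ in $\cA_s$ for all $s\in(a,b)$. So $F$ is a torsion-free sheaf with slopes $\ge b$, and the kernel of $F\to\cI_Z$ has slopes $\le a$. If $F$ has rank $\rho\ge2$, this gives
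$$\rho\,b_n<\ch_1(F)<(\rho-1)a_n .$$
By the table, the only solution is $n=6$, $\rho=2$, $\ch_1(F)=-5$. In that case the slopes of $F$ exceed $-3$, so $F$ is Mumford semi-stable. The Bogomolov inequality and $\ch_2(F)\in\frac12+\ZZ$ give $\ch_2(F)\le\frac{11}2$. Then $\theta_{-7/2}(F)\le0$, which contradicts (\ref{destab}).

So $F$ has rank one and degree $-k\ge b>-3$, with $k\in\{1,2\}$. It is contained with finite colength in one of the subsheaves $\cI_{Z'}(-k)$ above. By (\ref{rankone}), $0=\theta_{x_Z}(F)\le l_k-1-k\mu_Z$, as required.
\end{proof}

\end{document}
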